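\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\reg}{Reg}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\mF}{\mathbb F}
\newcommand{\mZ}{\mathbb Z}

\title[Cayley graphs over abelian groups of bounded rank]{Recognizing Cayley graphs over an abelian group of bounded rank in quasipolynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

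\begin{document}

\begin{abstract}
Let $G$ be an abelian group of order $n$ generated by $r$ elements. We show that all Cayley representations of a graph over $G$ can be listed, up to equivalence, in time $\exp((\log n)^{\poly(r)})$. Consequently, for every fixed $r$, the Cayley graphs over $r$-generated abelian groups can be recognized in quasipolynomial time, and each of them has at most quasipolynomially many non-equivalent representations over $G$.
\end{abstract}

\maketitle

\section{Introduction}

All permutation groups and graphs in this paper are finite, and graphs may be directed. A \emph{Cayley representation} of a graph $\Gamma$ over a group $G$ is an isomorphism from $\Gamma$ onto a Cayley graph $\cay(G,S)$; the set $S\subseteq G$ is its \emph{connection set}. Two representations are \emph{equivalent} if an automorphism of $G$ takes one connection set to the other. We study the following problem of Nedela and Ponomarenko \cite{NP}, in which the group is given by its multiplication table.\medskip

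\noindent{\bf Problem CRG.} {\it For a group $G$ and a graph $\Gamma$, list one Cayley representation of $\Gamma$ over $G$ from each equivalence class.}\medskip

This contains the \emph{recognition problem}, which asks whether the list is nonempty. By Babai's argument \cite{B77}, the equivalence classes correspond to the conjugacy classes of regular subgroups of $\aut(\Gamma)$ isomorphic to~$G$.

Polynomial-time algorithms for the Problem CRG were found for cyclic groups by Evdokimov and Ponomarenko \cite{EP04}, for $C_2\times C_2\times C_p$ in \cite{NP}, and for $C_p\times C_{p^k}$ with $p\in\{2,3\}$ by Ryabov \cite{R}. Related work includes Muzychuk's solution of the circulant isomorphism problem \cite{Mu04}, a Sylow reduction for abelian groups of cube-free order \cite{WQYG}, and algorithms for central Cayley graphs over almost simple groups \cite{PV,GGRV}. The question of extending \cite{EP04} to other abelian groups was raised in~\cite{NP}. Each of the three known algorithms rests on a classification of the Schur rings over the group. To our knowledge, no such classification is available even for $C_{2^k}\times C_{2^k}$.

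Babai's isomorphism test \cite{B16} does not by itself solve the recognition problem, because there are exponentially many connection sets to try. It does produce the group $\aut(\Gamma)$, but a permutation group can have very many classes of regular abelian subgroups of small rank. For example, let $p\ge5$ and consider the group of all permutations
$$
(x,z)\mapsto(x+a,\ z+\varphi(x)),\qquad a\in\mF_p^2,\quad \deg\varphi\le p-2,
$$
of $\mF_p^2\times\mF_p$. Conjugate its translation subgroup by $(x,z)\mapsto(x,z+\psi(x))$, where $\psi$ runs over the forms of degree $p-1$. This gives $p^p$ pairwise non-conjugate regular subgroups isomorphic to $C_p^3$.

Our main result covers all abelian groups of bounded rank, with no condition on the order. Here the \emph{rank} is the least number of generators. Logarithms are to base~$2$ unless another base is shown.

\begin{theorem}\label{main}
For an abelian group $G$ of order $n\ge4$ and rank $r$, the Problem CRG can be solved deterministically in time $\exp((\log n)^{\poly(r)})$. In particular, for every fixed $r$, the Cayley graphs over abelian groups of rank at most $r$ can be recognized in quasipolynomial time.
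\end{theorem}

Since $|\aut(G)|\le n^r$, equivalent representations can be discarded by exhaustive search. So Theorem~\ref{main} follows from the next statement.

\begin{theorem}\label{list}
Let $G$ be an abelian group of order $n\ge4$ and rank $r$, and let $\Gamma$ be a graph. There are at most $\exp((\log n)^{\poly(r)})$ sets $S\subseteq G$ with $\cay(G,S)\cong\Gamma$. All of them, each with an isomorphism, can be found within the same time bound.
\end{theorem}

The proof applies verbatim to graphs with colored arcs. Their automorphism groups are exactly the $2$-closed groups, so the behavior in the above example cannot occur for such groups.

\begin{corollary}
A $2$-closed permutation group of degree $n\ge4$ has at most $\exp((\log n)^{\poly(r)})$ conjugacy classes of regular subgroups isomorphic to a given abelian group of rank $r$.
\end{corollary}

We do not obtain polynomial time. We use the test of \cite{B16}, and we do not know whether the number of sets in Theorem~\ref{list} is polynomial for fixed $r$. For the groups treated in \cite{EP04,NP,R}, the algorithms of those papers remain faster. The classification of finite simple groups enters only in Sections~\ref{s:solv} and~\ref{s:proof}.

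The proof goes as follows. We replace $\aut(\Gamma)$ by a solvable subgroup $K$ containing a conjugate of each regular subgroup isomorphic to $G$ (Section~\ref{s:solv}). Reductions to solvable groups were used earlier in \cite{Mu99,EP04,D14,R}. The main new ingredient is an interpolation theorem (Theorem~\ref{interp}). It implies that the connection set of a Cayley representation can be computed from $K$ and the values of the representation at polylogarithmically many points. The Main Subroutine of Section~\ref{s:ms} tries all such values.

No classification of Schur rings is needed for the interpolation theorem. In Section~\ref{s:engel}, we show that iterated commutators with a translation move points only within the cosets of a subgroup that a point stabilizer cannot detect. In Section~\ref{s:wreath}, these subgroups give generalized wreath decompositions, which play the role that they have in the Leung--Man theory for cyclic groups \cite{LM}. A Ramsey-type argument shows that they distinguish only polylogarithmically many types of elements in each Sylow subgroup. In Section~\ref{s:interp}, the Brian\c con--Skoda theorem shows that, modulo these decompositions, the elements of $K$ satisfy short linear recurrences.

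\section{Groups containing a regular abelian subgroup}

\subsection{Notation.}
Throughout, $G$ is an additively written abelian group of order $n$ and rank at most $r$, and $\ell=\lfloor\log n\rfloor+1$. A number is called \emph{small} if it is at most $\ell^{\poly(r)}$, where the polynomial is absolute. We fix the small numbers
$$
m=4r^2,\qquad f=2m^4,\qquad d=f+mf(f+1),\qquad e=(2d)!,
$$
$$
c_0=d(d+1)\ell+2,\qquad c=\ell c_0,\qquad c_1=cr^2(m+1)\ell,\qquad c_2=\ell c_1.
$$
Statements proved for $G$ will also be applied, with the same numbers, to its sections.

For a prime $p$, we write $A_p$ for the Sylow $p$-subgroup of $A\le G$, and $h_p$ for the $p$-component of $h\in G$. The Burnside basis theorem and duality give the following fact.
\begin{enumerate}
\item[(R)] The sum of a nonempty family of subgroups of $G_p$ is the sum of at most $r$ of its members. The same holds for intersections.
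\end{enumerate}

Permutations act on the right. The translation by $x\in G$ is denoted by $\tau_x$, and $A_{right}=\{\tau_x:x\in A\}$. We denote by $\Pi$ the group of automorphisms $x\mapsto kx$ of $G$, where $\gcd(k,n)=1$. The Fitting subgroup of $K$ is $F(K)$, and the pointwise stabilizer of a set $D$ is $K_{(D)}$. For $N\le\sym(G)$ and $x\in G$, put
$$
[N,{}_0\,x]=N,\qquad [N,{}_{j+1}\,x]=\bigl[[N,{}_j\,x],\grp{\tau_x}\bigr].
$$
If $\tau_x$ normalizes $N$, these groups form a descending chain.

\subsection{Basic sets.}
The facts in this subsection are standard, see \cite[Chapter~IV]{W64}. Let $G_{right}\le K\le\sym(G)$. The orbits of the stabilizer $K_0$ are called the \emph{basic sets} of $K$. If $X$ is a basic set, then so is $-X$, and
\begin{equation}\label{shift}
(x+X)^g=x^g+X\qquad(x\in G,\ g\in K).
\end{equation}

A $K_0$-invariant subgroup of $G$ is called a \emph{$K$-subgroup}. The block systems of $K$ are exactly the partitions into cosets of $K$-subgroups. Sums and intersections of $K$-subgroups are $K$-subgroups. For a basic set $X$, so are $\grp X$ and the \emph{radical}
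$$
\rad(X)=\{x\in G:\ x+X=X\}.
$$
For $K$-subgroups $L\le U$, let $K^{U/L}$ be the group induced on $U/L$ by the setwise stabilizer of $U$. Its basic sets are the images of the basic sets of $K$ contained in~$U$.

By Schur's multiplier theorem \cite[Theorem~23.9]{W64}, the group $\Pi$ permutes the basic sets. Hence $\Pi$ normalizes the automorphism group of every Cayley graph over $G$.

\subsection{Admissible groups.}
We call $K\le\sym(G)$ \emph{admissible} if it is solvable, contains $G_{right}$, and is normalized by $\Pi$. The groups $K^{U/L}$ are then admissible over $U/L$.

For arbitrary subgroups $U,Z\le G$, not necessarily $K$-subgroups, put
$$
K(U,Z)=\{g\in K:\ (u+Z)^g=u+Z\ \text{for all}\ u\in U\},\qquad K(Z)=K(G,Z).
$$
If $K$ is admissible, then $K(U,Z)$ contains $Z_{right}$ and is normalized by $U_{right}$ and by $\Pi$. In particular, $K(Z)G_{right}$ is admissible. Note that $K(Z)\cap K(Z')=K(Z\cap Z')$.

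\begin{lemma}\label{orbit}
Let $M\le\sym(G)$ be an elementary abelian $q$-group normalized by $G_{right}$. Then its orbits have length at most $q^m$.
\end{lemma}

\begin{proof}
The orbits are the cosets of a subgroup $Z$, of order $q^k$ say. The translations of $Z$ normalize the regular elementary abelian group $M^Z$. So $Z$ embeds in $\AGL(k,q)\le\GL(k+1,q)$ and has exponent at most $q^{\lceil\log(k+1)\rceil}$. Therefore $k\le r\lceil\log(k+1)\rceil\le2r\sqrt k$, and $k\le m$.
\end{proof}

In particular, a primitive admissible group $P$ is an affine group of dimension at most $m$, and $F(P)$ is its abelian socle. Thus $P$ has a base of at most $m+1$ points, and its chief series have length at most $(m+1)\ell$.

\section{Basic sets and iterated commutators}\label{s:engel}

In Sections \ref{s:engel}--\ref{s:interp}, $K$ is an admissible group. The word ``coset'' alone means a coset of some subgroup.

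\subsection{Dense basic sets.}
A basic set $X$ is called \emph{dense} if $\grp X=G$, $\rad(X)=0$, and $X+Z$ is a coset for every nonzero $K$-subgroup~$Z$. The next proof is a sampling argument of the kind used for locally decodable codes in~\cite{KT}.

\begin{lemma}\label{dense}
If $K$ has a dense basic set, then every elementary abelian normal subgroup $M$ of $K$ has dimension at most $f$.
\end{lemma}

\begin{proof}
Let $X$ be dense and $M\ne1$. The orbits of $M$ are the cosets of a nonzero $K$-subgroup $Z$. Write $X+Z=h+H$ with $h\in X$ and $Z\le H\le G$.

For $x\in G$, let $Y_x$ be the annihilator of the stabilizer $M_x$ in the dual space $M^*$. It depends only on $x+Z$, and has dimension at most $m$ by Lemma~\ref{orbit}. The spaces $Y_x$ span $M^*$, and $g\in K$ takes $Y_x$ to $Y_{x^g}$. We claim that
\begin{equation}\label{span}
Y_x=\sum_{y\in x+X}(Y_x\cap Y_y).
\end{equation}
Indeed, let $g\in M$ be annihilated by the right-hand side. For every $y\in x+X$ we have $g\in M_xM_y$, so an element of $M_y$ takes $(x,y)$ to $(x^g,y)$. By \eqref{shift}, $x+X=x^g+X$. Thus $x^g-x\in\rad(X)=0$, that is, $g\in M_x$. This proves \eqref{span}.

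Let $Y'$ be a proper subspace of $Y_x$. At most $m$ summands in \eqref{span} suffice to span $Y_x$, and their images under any element of $K_x$ also span it. Since $K_x$ is transitive on $x+X$, averaging shows that at least a fraction $1/m$ of the points $y\in x+X$ satisfy $Y_x\cap Y_y\not\le Y'$. By the same transitivity, $x+X$ meets all $Z$-cosets in $x+h+H$ in equally many points. Hence, for a uniformly random $y\in x+h+H$,
\begin{equation}\label{prob}
\Pr[\,Y_x\cap Y_y\not\le Y'\,]\ge 1/m.
\end{equation}
Both \eqref{span} and \eqref{prob} also hold with $-X,-h$ in place of $X,h$.

Choose $2m^3$ independent random points $y\in h+H$, and let $Y$ be the sum of their spaces $Y_y$. Then $\dim Y\le f$. For fixed $x\in H$, by \eqref{prob}, the expected number of samples needed for the intersections $Y_x\cap Y_y$ to span $Y_x$ is at most $m^2$. So $\Pr[Y_x\not\le Y]\le1/(2m)$ by Markov's inequality. Fix a choice for which $Y_x\not\le Y$ for at most a fraction $1/(2m)$ of the points $x\in H$.

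Let $y\in h+H$. If $Y\cap Y_y$ were proper in $Y_y$, then \eqref{prob} for $-X$ would give $Y_x\not\le Y$ for at least a fraction $1/m$ of the points $x\in H$. So $Y_y\le Y$ for all $y\in h+H$. Now \eqref{span} for $-X$ gives the same for $2h+H$, then for $3h+H$, and so on. As $\grp h+H=G$, we obtain $Y=M^*$.
\end{proof}

\subsection{The Fitting subgroup.}
The next lemma applies to groups with a dense basic set, and also to primitive admissible groups.

\begin{lemma}\label{fitting}
Suppose that every elementary abelian normal subgroup of $K$ has dimension at most $f$. Then $F(K)$ has nilpotency class at most $d(d+1)\ell$ and contains $\tau_{ex}$ for all $x\in G$.
\end{lemma}

\begin{proof}
Let $Q=O_q(K)\ne1$; then $q$ divides $n$. By Thompson's theorem \cite[Theorem~5.3.11]{Go}, $Q$ has a characteristic subgroup $C$ with the following properties: $C/Z(C)$ is elementary abelian, $C_Q(C)=Z(C)$, and every nontrivial $q'$-automorphism of $Q$ is nontrivial on $C$. Put $A=Z(C)$ and $M=\Omega_1(A)$. Then $[C,C]\le M$ and $\dim M\le f$. Choose points $x_1,\dots,x_f$ whose pointwise stabilizer in $M$ is trivial.

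Lemma~\ref{orbit}, applied to the action of $C$ on the orbits of $A$, gives $|C:C_xA|\le q^m$ for all $x\in G$. So $C^*=\bigcap_iC_{x_i}A$ has index at most $q^{mf}$ in $C$. Its commutator subgroup lies in $M$ and fixes every $x_i$, so $C^*$ is abelian. The commutator map therefore embeds $C^*/A$ in $\Hom(C/C^*,M)$, and
$$
\dim C/A\le mf(f+1).
$$
The group $A$ has rank at most $f$. Its exponent divides $n$, because it acts regularly on each of its orbits. Thus $C$ is generated by $d$ elements and $|C|\le n^d$. Since $Q/A$ embeds in $\aut(C)$, we get $|Q|\le n^{d(d+1)}$. This proves the bound on the class.

The space $V_q=C/\Phi(C)$ is a $K\Pi$-module of dimension at most $d$. Let $N$ be the intersection of the centralizers in $K$ of all $K$-composition factors of all the $V_q$. Then $N$ induces a $q$-group on $V_q$, hence on $C$, and hence on $Q$. Therefore $N$ centralizes every chief factor of $K$ below $F(K)$. By Gasch\"utz's theorem \cite[III.4.2, III.4.5]{Hu}, $F(K)/\Phi(K)$ is a product of minimal normal subgroups of $K/\Phi(K)$ and is its own centralizer. So $N\le F(K)$.

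It remains to show that $\tau_{ex}\in N$, and we may assume that $x\in G_p$ for a prime $p$. Let $t$ be the order of $\tau_x$ on a $K$-composition factor of $V_q$. If $p\ne q$, then $\tau_x$ has an eigenvalue of order $t$. All primitive $t$th roots of unity are then eigenvalues on $V_q$, because $\Pi$ conjugates $\tau_x$ to all generators of $\grp{\tau_x}$. If $p=q$, we use Theorem~B of Hall and Higman \cite{HH}: in a solvable linear group of characteristic $p$ with no nontrivial normal $p$-subgroup, a $p$-element of order $t$ has minimal polynomial of degree at least $t(1-1/p)$. In both cases $t\le2d$, so $t$ divides~$e$.
\end{proof}

\subsection{Arbitrary basic sets.}
A basic set that is not a coset becomes dense in a suitable section. This gives the main result of the section.

\begin{theorem}\label{engel}
For every $h\in G$, there is a subgroup $L\le G$ such that
$$
h+L\subseteq h^{K_0}\quad\text{and}\quad [K,{}_c\,eh]\le K(L).
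$$
\end{theorem}

\begin{proof}
Let $X=h^{K_0}$. We show by induction on $j$ that if $|X|<2^j$, then the statement holds with $jc_0$ in place of $c$. The case $j=\ell$ is the theorem.

If $X$ is a coset $h+L$, then $L=\rad(X)$ is a $K$-subgroup. By \eqref{shift}, $\tau_h$ is central modulo $K(L)$, and we are done. This covers $j=1$.

Otherwise, put $O=\grp X$, and let $R\le O$ be a $K$-subgroup maximal subject to $X+R$ not being a coset. The image of $X$ in $O/R$ is a dense basic set of $\overline K=K^{O/R}$. Indeed, by maximality it becomes a coset after adding any nonzero $\overline K$-subgroup; as it is not a coset itself, its radical is zero.

The elements $\tau_xg\tau_x^{-1}$, $x\in G$, define a homomorphism from $K(O)$ to a direct power of $\overline K$, with kernel $K(R)$. By Lemmas \ref{dense} and~\ref{fitting}, it takes $\tau_{eh}$ into the corresponding power of $F(\overline K)$, a normal subgroup of class at most $c_0-2$. Also $[K,{}_1\,eh]\le K(O)$, because $\tau_h\in K(O)\trianglelefteq K$. Hence
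$$
[K,{}_{c_0}\,eh]\le K(R).
$$

The basic set of the admissible group $K(R)G_{right}$ that contains $h$ lies in $X\cap(h+R)$. The set $X$ meets at least two $R$-cosets, and meets each of them in equally many points. So this basic set has size at most $|X|/2$, and we apply the induction hypothesis to $K(R)G_{right}$.
\end{proof}

\section{Generalized wreath decompositions}\label{s:wreath}

\subsection{Main definitions.}
For $h\in G$, let $\lambda(h)$ be the least subgroup of $G$ with $[K,{}_c\,eh]\le K(\lambda(h))$. For a proper subgroup $W<G$, put
$$
\Lambda(W)=\bigcap_{h\notin W}\lambda(h).
$$
By Theorem~\ref{engel},
\begin{equation}\label{wreath}
x+\Lambda(W)\subseteq x^{K_0}\qquad\text{for all}\ x\notin W.
\end{equation}
This is the defining property of a generalized wreath product, except that $W$ and $\Lambda(W)$ need not be $K$-subgroups. Next, put
$$
L(h)=\sum_{W\not\ni h}\Lambda(W),
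$$
the empty sum being zero. For every subgroup $L\le G$, the set $\{u: L(u)\le L\}$ is a subgroup, since it is the intersection of all $W$ with $\Lambda(W)\not\le L$. In particular, $L(h_p)\le L(h)$.

For a prime $p$ dividing $n$, an element $u\in G_p$, and an element $h\in G$, define the subgroups
$$
U_p(u)=\{v\in G_p:\ L(v)\le L(u)\},\qquad U(h)=\sum_pU_p(h_p).
$$
Then
\begin{equation}\label{uh}
h\in U(h)\quad\text{and}\quad L(u)\le L(h)\ \text{ for all }\ u\in U(h).
\end{equation}
Put $\cU_p=\{U_p(u):u\in G_p\}$. Clearly, $U_p(u)$ is the least member of $\cU_p$ that contains $u$.

\subsection{The size of $\cU_p$.}
The following proof deduces a polynomial Ramsey bound from large complete bipartite subgraphs, in the manner of \cite{APPRS}.

\begin{lemma}\label{separate}
Let $A\subseteq G_p$. Suppose that for each $u\in A$ there are subgroups $W_1(u),\dots,W_r(u)$ of $G_p$ whose union contains $A\setminus\{u\}$ but not $u$. Then $|A|$ is small.
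\end{lemma}

\begin{proof}
For nonempty $B\subseteq A$, put
$$
W_i(B)=\bigcap_{u\in B}W_i(u),\qquad \ell_i(B)=\log_p|\grp B:\grp B\cap W_i(B)|.
$$
Then $1\le\ell_i(B)\le\ell$, and $\ell_i$ does not increase on passing to subsets. If $B_1,B_2\subseteq B$ are nonempty and $B_2\subseteq W_i(B_1)$, then
\begin{equation}\label{add}
\ell_i(B_1)+\ell_i(B_2)\le\ell_i(B).
\end{equation}
Indeed, $p^{\ell_i(B_1)}$ and $p^{\ell_i(B_2)}$ are at most the first and the second index, respectively, in the chain
$$
\grp B\ \ge\ \grp B\cap W_i(B_1)\ \ge\ \grp B\cap W_i(B).
$$

Let $\varepsilon^{-1}=r(r+1)(2r)^{r+1}$. We claim that if $|B|\ge2$, then for some $i$ there are such sets $B_1,B_2$, both of size at least $\varepsilon|B|$. For each $u\in B$, one of the sets $B\cap W_i(u)$ has size at least $|B|/(2r)$. Fix an index $i$ that serves at least $|B|/r$ elements $u$. For such a $u$, take independent random points $x_0,\dots,x_r\in B\cap W_i(u)$. By (R), one of them lies in the subgroup generated by the others. So by symmetry, $x_0\in\grp{x_1,\dots,x_r}$ with probability at least $1/(r+1)$. Thus at least $\varepsilon|B|^{r+2}$ tuples $(u,x_0,\dots,x_r)\in B^{r+2}$ satisfy
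$$
x_0\in\grp{x_1,\dots,x_r}\le W_i(u).
$$
Fix $x_1,\dots,x_r$ occurring in at least $\varepsilon|B|^2$ of these tuples. The set $B_1$ of possible $u$ and the set $B_2$ of possible $x_0$ prove the claim.

By \eqref{add}, passing from $B$ to one of $B_1,B_2$ at least halves the product $\ell_1\cdots\ell_r$, and keeps at least a fraction $\varepsilon$ of the points. Starting from $A$, we reach a singleton after at most $r\log\ell$ such steps. Hence $|A|\le\ell^{\,r\log(1/\varepsilon)}$.
\end{proof}

\begin{theorem}\label{types}
The number $|\cU_p|$ is small.
\end{theorem}

\begin{proof}
Fix a prime $q$ dividing $n$. Let $A\subseteq G_p$ be such that the groups $L(u)_q$, $u\in A$, are distinct, nonzero, and of the same order. By (R), for each $u\in A$ we can write $L(u)_q=\sum_{i=1}^r\Lambda(W_i)_q$ with $u\notin W_i$. If $v\in A$ and $v\ne u$, then $L(u)_q\not\le L(v)_q$, so $v$ lies in some $W_i$. By Lemma~\ref{separate}, $|A|$ is small.

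There are at most $\ell$ choices for $q$ and for the order. Therefore the number of distinct subgroups
$$
\{v\in G_p:\ L(v)_q\le L(u)_q\},\qquad u\in G_p,\quad q\mid n,
$$
is small. Every member of $\cU_p$ is an intersection of such subgroups, and by (R), of at most $r$ of them.
\end{proof}

\subsection{Annihilators.}
We need two facts about the integral closure $\overline J$ of an ideal $J$ of a Noetherian domain $R$. First, if $a\notin\overline J$, then there is a valuation $v$ of the fraction field, nonnegative on $R$, such that $v(a)<v(J)$; here $v(J)$ is the minimum of $v$ on $J$ \cite[Section~6.8]{HS}. Second, if $R$ is regular of dimension $r$, then $\overline{J^r}\subseteq J$. This is the Brian\c con--Skoda theorem in the form of Lipman and Sathaye \cite{LS}, see also \cite[Section~13.3]{HS}.

\begin{lemma}\label{bs}
Let $V$ be a $G_{right}$-module over a prime field $\mF_s$, and let $u\in G$. Suppose that for every subgroup $W\not\ni u$ there are $h_1,\dots,h_r\notin W$ such that $\prod_i(\tau_{eh_i}-1)^c$ annihilates $V$. Then $(\tau_{eu}-1)^{cr^2}$ annihilates~$V$.
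\end{lemma}

\begin{proof}
An epimorphism $\pi:\mZ^r\to G$ makes $V$ a module over the regular ring $R=\mF_s[t_1^{\pm1},\dots,t_r^{\pm1}]$, with the monomial $t^a$ acting as $\tau_{\pi(a)}$. Let $J$ be the annihilator of $V$, and let $\pi(b)=u$.

Suppose that $(t^{eb}-1)^{cr^2}\notin J$. Then this element is not in $\overline{J^r}$. So there is a valuation $v$, nonnegative on $R$, with
$$
v(J)>cr\delta,\qquad\text{where}\quad\delta=v(t^{eb}-1).
$$
Monomials are units, and therefore $\{a\in\mZ^r: v(t^{ea}-1)>\delta\}$ is a subgroup. It contains $\ker\pi$, because $t^{ea}-1\in J$ for $a\in\ker\pi$, and it does not contain $b$. So its image $W$ in $G$ does not contain $u$. The hypothesis for this $W$ gives an element of $J$ of valuation at most $cr\delta$, a contradiction.
\end{proof}

\section{Interpolation}\label{s:interp}

\subsection{Steps and descents.}
Let $U,Z\le G$. The restriction of $K(U,Z)$ to $Z$ is an admissible group over $Z$. A subgroup of $Z$ invariant under $K(U,Z)_0$ is called a \emph{$U$-block} of $Z$. The pair $(Z,Z')$ is a \emph{$U$-step} if $Z'$ is a maximal proper $U$-block of $Z$.

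For a $U$-step, $K(U,Z)$ induces a primitive admissible group $P$ on $Z/Z'$. In particular, $|Z/Z'|$ is a prime power. Given $g\in K(U,Z)$ and $u\in U$, let $\widehat g(u)\in P$ be the permutation induced by $\tau_ug\tau_u^{-1}$. The map
$$
K(U,Z)\to P^U,\qquad g\mapsto\widehat g,
$$
is a homomorphism. It turns conjugation by $\tau_u$, $u\in U$, into a shift of the argument. Its kernel contains $K(Z')$ and is contained in $K(U,Z')$.

A \emph{$U$-descent} to a subgroup $L$ is a chain of $U$-steps
$$
G=Z_0>Z_1>\dots>Z_t\ge L
$$
such that no proper $U$-block of $Z_t$ contains $L$. Such a chain always exists, and $t<\ell$.

\begin{lemma}\label{global}
If $(Z,Z')$ is a $G$-step and $L(u)\le Z'$, then $[K(Z),{}_{c_1}\,eu]\le K(Z')$.
\end{lemma}

\begin{proof}
Let $P=P_0>P_1>\cdots$ be a chief series of $P$, and let $N_j$ consist of all $g\in K(Z)$ for which $\widehat g$ takes values in $P_j$. These groups descend from $K(Z)$ to $K(Z')$ in at most $(m+1)\ell$ steps. Each factor $V=N_j/N_{j+1}$ is a $G_{right}$-module over a prime field. So it suffices to check the hypothesis of Lemma~\ref{bs} for $V$.

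Let $W\not\ni u$. Then $\Lambda(W)\le L(u)\le Z'$. Since $Z/Z'$ is a $q$-group for some prime $q$, property (R) in $G_q$ gives $h_1,\dots,h_r\notin W$ with
$$
Z\cap\lambda(h_1)\cap\dots\cap\lambda(h_r)\le Z'.
$$
Starting from $g\in N_j$, take the commutator $c$ times with $\tau_{eh_1}$, then $c$ times with $\tau_{eh_2}$, and so on. After the $i$th round the element lies in $K(\lambda(h_i))$. It stays there, and in $K(Z)$, because these groups are normalized by $G_{right}$. The result thus lies in $K(Z')\le N_{j+1}$, as required.
\end{proof}

In the next two lemmas, $h\in G$, $U=U(h)$, and $Z_0>\dots>Z_t$ is a $U$-descent to $L(h)$.

\begin{lemma}\label{local}
For all $u\in U$, we have $[K,{}_{c_2}\,eu]\le K(Z_t)$.
\end{lemma}

\begin{proof}
Let $H$ be the last term of a $G$-descent to $L(h)$. By \eqref{uh} and Lemma~\ref{global}, $[K,{}_{c_2}\,eu]\le K(H)$. We show by induction that $H\le Z_j$ for all $j$. If $H\le Z_j$, then $K(H)\le K(U,Z_j)$. So $H\cap Z_{j+1}$ is a $G$-block of $H$. It contains $L(h)$, and hence equals $H$.
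\end{proof}

\begin{lemma}\label{end}
We have $h+Z_t\subseteq h^{K_0}$.
\end{lemma}

\begin{proof}
Put $Z=Z_t$ and $X=h^{K_0}\cap(h+Z)$. Since $h\in U$, the set $X$ is invariant under $K(U,Z)_0$. For $g$ in this group and $z\in Z$, the element $\tau_zg\tau_{z^g}^{-1}$ is again in it, so $(z+X)^g=z^g+X$. Hence $\rad(X)$ is a $U$-block of $Z$. Suppose that it is proper, and choose a $U$-step $(Z,Z')$ with $\rad(X)\le Z'$. Let $P$ be the primitive group of this step.

We claim that $\lambda(z)\le Z'$ for all $z\in Z$. For $j<t$, the group $K(Z_j)$ lies in $K(U,Z_j)$ and is normalized by $G_{right}$, so it permutes all cosets of $Z_{j+1}$. Thus $K(Z_{j+1})\trianglelefteq K(Z_j)$. All these groups contain $\tau_z$, whence $[K,{}_t\,ez]\le K(Z)$. In the same way, $K(Z)$ permutes all cosets of $Z'$, and $K(Z)/K(Z')$ embeds in a direct power of $P$. By Lemma~\ref{fitting}, the image of $\tau_{ez}$ lies in the corresponding power of $F(P)$, which is abelian and normal. So $[K,{}_{t+2}\,ez]\le K(Z')$. As $t+2\le c$, the claim follows.

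By the definition of a descent, $L(h)\not\le Z'$. So there is a subgroup $W\not\ni h$ with $\Lambda(W)\not\le Z'$. The claim forces $Z\le W$, and then $X$ is disjoint from $W$. Since $\Lambda(W)\le L(h)\le Z$, formula \eqref{wreath} gives $\Lambda(W)\le\rad(X)\le Z'$, a contradiction. Hence $\rad(X)=Z$ and $X=h+Z$.
\end{proof}

\subsection{The interpolation theorem.}
The essential point in the next theorem is that the set $D$ does not depend on $h$.

\begin{theorem}\label{interp}
Let $K$ be admissible. There is a set $D\subseteq G$ of small size, containing $0$, with the following property. For every $h\in G$ there is a subgroup $Z\le G$ such that
$$
h+Z\subseteq h^{K_0}\quad\text{and}\quad K_{(D)}\le K(U(h),Z).
$$
\end{theorem}

\begin{proof}
Fix a maximal chain $0=A_0<A_1<\cdots$ of $K$-subgroups. Let $D_0$ consist of $0$ and representatives of a base of at most $m+1$ points for each primitive group $K^{A_i/A_{i-1}}$. Then $K_{(D_0)}$ acts trivially on every $A_i/A_{i-1}$.

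For each $p$ and each $H\in\cU_p$, fix generators $a_1,\dots,a_r$ of $H$, and put
$$
I(H,k)=\{k_1a_1+\dots+k_ra_r:\ 0\le k_i<k\}.
$$
Define
$$
D_1=\sum_{p\mid\gcd(e,n)}\ \bigcup_{H\in\cU_p}I(H,e),\qquad
D_2=\bigcup_{p\mid n}\ \bigcup_{H\in\cU_p}\{ex:\ x\in I(H,c_2)\},
$$
and $D=D_0+D_1+D_2$. The sumset $D_1$ has at most $2d$ summands. So $|D|$ is small by Theorem~\ref{types}.

Let $U=U(h)$, and take a $U$-descent $Z_0>\dots>Z_t$ to $L(h)$. In view of Lemma~\ref{end}, it suffices to show that every $g\in K_{(D)}$ lies in $K(U,Z_t)$. Clearly $g\in K(U,Z_0)$. Assume that $g\in K(U,Z_j)$ with $j<t$, and let $\widehat g:U\to P$ be its function for the step $(Z_j,Z_{j+1})$. We prove that $\widehat g=1$, which gives $g\in K(U,Z_{j+1})$.

First let $u\in U\cap(D_1+D_2)$. Then $g'=\tau_ug\tau_u^{-1}$ fixes $D_0$ pointwise. Take the least $i$ with $Z_j\cap A_i\not\le Z_{j+1}$. As $Z_j\cap A_i$ is a $U$-block of $Z_j$, the maximality of $Z_{j+1}$ gives $Z_j=(Z_j\cap A_i)+Z_{j+1}$. For $z\in Z_j\cap A_i$, we have
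$$
z^{g'}-z\in Z_j\cap A_{i-1}\le Z_{j+1}.
$$
Thus $\widehat g(u)=1$.

Now suppose that $\widehat g\ne1$. In a chief series of $P$, let $P_k$ be the last term containing all values of $\widehat g$. Then $\widehat g$ induces a nonzero function $\varphi:U\to P_k/P_{k+1}$, with values in an elementary abelian $s$-group, that vanishes on $U\cap(D_1+D_2)$. Let translations act on such functions by shifts. Lemma~\ref{local} and the inclusion $K(Z_t)\le K(Z_{j+1})$ give
\begin{equation}\label{rec}
\varphi\,(\tau_{eu}-1)^{c_2}=0\qquad\text{for all}\ u\in U.
\end{equation}

If the order of $u$ is prime to $s$, then \eqref{rec} means that $\varphi$ is invariant under $\tau_{eu}$. Moreover, $U=(U\cap D_1)+eU$. So $\varphi$ is nonzero on $x+eU_s$ for some $x\in U\cap D_1$. As $\varphi(x)=0$, the prime $s$ divides $n$ and $U_s\in\cU_s$. Let $a_1,\dots,a_r$ be the fixed generators of $U_s$. By \eqref{rec}, the function
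$$
(k_1,\dots,k_r)\mapsto\varphi(x+ek_1a_1+\dots+ek_ra_r)
$$
satisfies a monic linear recurrence of order $c_2$ in each variable. It vanishes when $0\le k_i<c_2$ for all $i$. Hence it vanishes identically, a contradiction.
\end{proof}

\section{Reduction to a solvable group}\label{s:solv}

Let $\Omega$ be a set of size $n$. For a regular abelian group $B\le\sym(\Omega)$, identify $\Omega$ with $B$ and put $\widetilde B=B\Pi$. This group does not depend on the choice of the point $0$. For $K\le\sym(\Omega)$, let $\reg^*(K)$ be the set of regular abelian subgroups $B\le K$ such that $\widetilde B$ normalizes $K$. If $K$ is the automorphism group of a graph, then by Schur's theorem this set contains all regular abelian subgroups of $K$.

\subsection{Primitive groups.}\label{s:li}
We use Li's theorem \cite[Theorem~1.1]{Li}. Let $P$ be a primitive group on $\Delta$ that is not affine and contains a regular abelian subgroup $A$. Then $\Delta=\Sigma^k$, the socle of $P$ is its unique minimal normal subgroup $T_1\times\dots\times T_k$ in product action, and $A=A_1\times\dots\times A_k$. Here $T_i$ is a nonabelian simple group on $\Sigma$, the group $A_i$ is regular on $\Sigma$, and the pair $(T_i,A_i)$ occurs in the first two columns below.

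\begin{center}\small
\begin{tabular}{|l|l|l|}\hline
$T_i$ & $A_i$ & distinguished subgroups of $T_i$\\ \hline
$\PSL(2,11)$, $M_{11}$, $M_{23}$ & $C_{11}$, $C_{11}$, $C_{23}$ & of order $|\Sigma|$\\
$M_{12}$ & $C_2^2\times C_3$ & semiregular of order $3$\\
$\PSL(a,q)\ne\PSL(2,8)$ & a Singer subgroup & $T_i\cap{}$(a Singer subgroup)\\
$\PSL(2,8)$ & $C_9\le{\rm P\Gamma L}(2,8)$ & of order $3$\\
$\alt(\Sigma)$ & any & semiregular of order $p$\\ \hline
\end{tabular}
\end{center}

In the last row, $p$ is the largest prime divisor of $|\Sigma|$. The third column defines nontrivial cyclic subgroups of $T_i$, and in every row $A_i$ contains one of them. They form a single $T_i$-conjugacy class. For $\PSL(a,q)$, this holds because a Singer subgroup supplements $\PSL(a,q)$ in $\PGL(a,q)$. For $\alt(\Sigma)$, it holds because the normalizer of such a subgroup in $\sym(\Sigma)$ contains an odd permutation. The group $M_{12}$ has one class of fixed-point-free elements of order $3$. In the other rows the relevant Sylow subgroups are cyclic.

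\subsection{The reduction.}
We remove the nonabelian composition factors by a Frattini argument.

\begin{theorem}\label{solvable}
Given $K\le\sym(\Omega)$ with $\reg^*(K)\ne\varnothing$, one can find in time $n^{O(\log n)}$ a solvable subgroup $K^\circ\le K$ such that every group in $\reg^*(K)$ has a $K$-conjugate in $\reg^*(K^\circ)$.
\end{theorem}

\begin{proof}
Subgroup chains in $\sym(\Omega)$ have length at most $\log n!$. So it suffices, for nonsolvable $K$, to find a proper subgroup with the stated conjugacy property.

In a maximal chain of block systems, there are two consecutive systems whose kernels have nonsolvable quotient. For $B\in\reg^*(K)$, the group $\widetilde B$ preserves all block systems of $K$. We may thus pass to the action on the finer system and take preimages at the end. So assume that the kernel $H$ of the action on a system of minimal blocks is nonsolvable. For a block $\Delta$, the group $P=K^\Delta$ is primitive and contains the regular abelian subgroup $(B\cap H)^\Delta$.

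We construct normal subgroups $N'<N$ of $K$ such that $N/N'$ is a direct product of nonabelian simple groups $T$. For each $T$, we also construct a $T$-conjugacy class $\cC_T$ of nontrivial proper subgroups. These data will be independent of $B$, the classes will be permuted by $K$, and the following will hold.
\begin{enumerate}
\item[$(*)$] For each $B\in\reg^*(K)$, the group $\widetilde B$ normalizes $N$, $N'$, and some product $\prod_TR_T$ with $R_T\in\cC_T$.
\end{enumerate}
All such products are conjugate under $N$, and none is normal in $N/N'$. So the normalizer in $K$ of any one of them is the required subgroup.\medskip

\emph{Case 1: $P$ is affine, with socle $V$ of exponent $q$.} Let $N'$ be the solvable radical of $H$, let $N/N'$ be the socle of $H/N'$, and let $\cC_T$ consist of the Sylow $2$-subgroups of $T$. To prove $(*)$, it suffices to show that the stabilizer of $T$ in $\widetilde B$ induces a $2$-group on $T$. It then normalizes a member of $\cC_T$, and we transport this member along the $\widetilde B$-orbit of $T$.

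The group $H/N'$ is a subdirect product of the quotients of the groups $H^\Delta$ by their solvable radicals. Choose $\Delta$ so that $T$ projects nontrivially, and identify $\Omega$ with $B$ so that $0\in\Delta$. Let $\Pi'\le\Pi$ be the subgroup acting trivially on the Sylow $2$-subgroup of $B$. Let $\iota\in\Pi'$ invert all elements of odd order.

We claim that $\Pi'$ centralizes $P/V$. If $q=2$, then $\Pi'$ acts trivially on $\Delta$. If $q$ is odd, then the involution $\iota$ normalizes $V$ and fixes only one point of $\Delta$, so it acts on $V$ as $-1$. It follows that
$$
(B\cap H)^\Delta=[(B\cap H)^\Delta,\iota]\le V.
$$
Hence $(B\cap H)^\Delta=V$, and $\Pi'$ acts on $V$ by scalars. This proves the claim.

For $\pi\in\Pi'$, the factors $T$ and $T^\pi$ therefore have the same nonabelian projection. Distinct factors commute, so $T^\pi=T$, and $\pi$ centralizes $T$. An element of odd order in the stabilizer of $T$ in $\widetilde B$ has the form $b\pi$, where $b\in B$ has odd order and $\pi\in\Pi'$. Then $b$ normalizes $T$. It is inverted by $\iota$, which centralizes $T$, so $b$ centralizes $T$ too. Thus the induced group is a $2$-group.\medskip

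\emph{Case 2: $P$ is not affine.} Let $N'=1$, and let $N$ consist of the elements of $H$ that lie in the socle of $K^\Delta$ on every block $\Delta$. By Subsection~\ref{s:li}, there is $z\in B\cap H$ such that on one block each component of $z$ generates a distinguished subgroup. Since $B$ is abelian and transitive, the same holds on every block. So $1\ne z\in N$, and $N$ projects onto each socle.

Being a subdirect product of nonabelian simple groups, $N$ is a direct product of simple groups $T$. Each $T$ projects isomorphically onto some $T_i$ on some block, and this projection is trivial on the other factors. Let $\cC_T$ be the preimage in $T$ of the distinguished class of $T_i$. It contains the group $R_T$ generated by the $T$-component of $z$, whichever projection is used. So $\cC_T$ does not depend on the projection, and $K$ permutes these classes. Finally, $\widetilde B$ normalizes $N$ and $\grp z$, and hence $\prod_TR_T$. This proves $(*)$.\medskip

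The block systems, the groups $N$ and $N'$, and the factors $T$ can be found in polynomial time \cite{KL,S03}. Each $T$ either has order $n^{O(\log n)}$, or is an alternating group in its natural action on $\Sigma$. So a group $R_T\in\cC_T$, its normalizer in $T$, and conjugating elements for members of $\cC_T$ can be found by exhaustive search in the first case and directly in the second. Put $R=\prod_TR_T$. For each generator $g$ of $K$, find $a_g\in N$ with $R^{ga_g}=R$. The elements $ga_g$ and the preimage of $\prod_TN_T(R_T)$ generate the normalizer of $R$ in $K$.
\end{proof}

\section{Finding the connection sets}\label{s:ms}

\subsection{The main algorithm.}
Let $\nu$ be a small integer that bounds $|\cU_p|$ in Theorem~\ref{types} and $|D|$ in Theorem~\ref{interp}. Our estimates are explicit, so $\nu$ can be computed from $n$ and $r$. A \emph{sketch} consists of
\begin{enumerate}
\item[(S1)] for each prime $p\mid n$, a family of at most $\nu$ subgroups of $G_p$, each given by $r$ generators; the set of all these generators is denoted by $A$;
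\item[(S2)] a set $D\subseteq G$ with $0\in D$ and $|D|\le\nu$;
\item[(S3)] a map $\psi:D\cup(D+A)\to\Omega$.
\end{enumerate}\medskip

\centerline{\bf Main Subroutine (MS).}\medskip

\noindent{\bf Input:} the group $G$, a graph $\Gamma$ on $\Omega$, and a group $K\le\aut(\Gamma)$.

\noindent{\bf Output:} a list of subsets of $G$, obtained by performing the following steps for every sketch.\medskip

\noindent{\bf Step 1.} For each $a\in A$, find $g_a\in K$ such that $\psi(x)^{g_a}=\psi(x+a)$ for all $x\in D$. If some $g_a$ does not exist, discard the sketch.\medskip

\noindent{\bf Step 2.} For each $h\in G$ and each $p\mid n$, find the least subgroup containing $h_p$ in the family for $p$. If there is none, discard the sketch. Write $h=k_1a_1+\dots+k_ja_j$, where $0\le k_i<n$ and the $a_i$ are the given generators of these subgroups. Put
$$
\omega(h)=\psi(0)^{g},\qquad\text{where}\quad g=g_{a_1}^{k_1}\cdots g_{a_j}^{k_j}.
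$$

\noindent{\bf Step 3.} Add to the list the set of all $h\in G$ such that $(\psi(0),\omega(h))$ is an arc of $\Gamma$.

\subsection{Analysis of the running time.}
There are $n^{O(r\ell\nu^2)}$ sketches. Step~1 asks for a permutation with prescribed values at given points, which is found in polynomial time from a stabilizer chain \cite{S03}. Steps 2 and~3 also take time polynomial in $n$ and the size of the sketch. This proves the following.

\begin{lemma}\label{time}
The running time of the MS and the length of its output are at most $\exp(\ell^{\poly(r)})$.
\end{lemma}

\subsection{The correctness of the MS.}
The output may contain extraneous sets, but it misses none of those we need.

\begin{theorem}\label{correct}
Let $\theta$ be a Cayley representation of $\Gamma$ over $G$ such that $K^\theta$ is admissible. Then the output of the MS contains the connection set of $\theta$.
\end{theorem}

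\begin{proof}
Identify $\Omega$ with $G$ by means of $\theta$. Consider the sketch formed by the families $\cU_p$ of Section~\ref{s:wreath}, the set $D$ of Theorem~\ref{interp}, and the inclusion map $\psi$. It is not discarded at Step~1, because $\tau_a\in K$. Whichever $g_a$ is found there, we have $g_a\tau_a^{-1}\in K_{(D)}$.

Let $h\in G$, and let $Z$ be as in Theorem~\ref{interp}. The subgroups found at Step~2 are the $U_p(h_p)$, so every $a_i$ lies in $U(h)$. Since $K_{(D)}\le K(U(h),Z)$,
$$
(u+Z)^{g_{a_i}}=u+a_i+Z\qquad\text{for all}\ u\in U(h).
$$
It follows that $\omega(h)\in h+Z\subseteq h^{K_0}$. As $K\le\aut(\Gamma)$, the pair $(0,\omega(h))$ is an arc exactly when $(0,h)$ is. So Step~3 produces the connection set of~$\theta$.
\end{proof}

\section{Proof of Theorem~\ref{list}}\label{s:proof}

We may assume that $\Gamma$ has $n$ vertices. By \cite{B16}, one can find the automorphism group of an $n$-vertex graph, and an isomorphism between two such graphs if there is one, in time $\exp((\log n)^{O(1)})$.

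Compute $\aut(\Gamma)$, and run the algorithm of Theorem~\ref{solvable} on it. If this algorithm fails to return a subgroup within its time bound, then $\aut(\Gamma)$ has no regular abelian subgroup, and the required list is empty. Otherwise, let $K^\circ$ be the subgroup returned, and apply the MS to $G$, $\Gamma$, and $K^\circ$. For each set $S$ in the output, test whether $\cay(G,S)\cong\Gamma$, and if so, record $S$ with an isomorphism. By Lemma~\ref{time}, the total time and the number of recorded sets are at most $\exp((\log n)^{\poly(r)})$.

It remains to check that every $S$ with $\cay(G,S)\cong\Gamma$ is recorded. Let $\theta$ be a Cayley representation with connection set $S$, and let $B=(G_{right})^{\theta^{-1}}$. Then $B\in\reg^*(\aut(\Gamma))$. By Theorem~\ref{solvable}, $B^g\in\reg^*(K^\circ)$ for some $g\in\aut(\Gamma)$. The map $\theta'=g^{-1}\theta$ is a Cayley representation with the same connection set $S$, and it takes $B^g$ to $G_{right}$. Hence $(K^\circ)^{\theta'}$ is admissible, and $S$ is recorded by Theorem~\ref{correct}.\hfill$\square$

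\end{document}
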